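\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPs}{\mathcal{P}^{*}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{An Exponential Gap for Canonical Testing\\ of Linear-Invariant Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
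\maketitle

\begin{abstract}
Can every tester for a linear-invariant property of Boolean functions be replaced, at polynomial cost, by one that reads the function on a random subspace? The analogue for graphs is a theorem of Goldreich and Trevisan, and the question over $\F_2^n$ was posed by Bhattacharyya, Grigorescu, Raghavendra and Shapira. We show that the answer is no. By intersecting four pattern-free properties, we obtain a property with finitely many forbidden induced patterns that is testable with $\poly(1/\eps)$ queries, non-adaptively and with one-sided error. Yet every tester that reads a random subspace needs $2^{\Omega(\eps^{-1/11})}$ queries, even with two-sided error. The gap can never be more than exponential. We also obtain a super-polynomial gap for a monotone property.
\end{abstract}

\section{Introduction}

A property tester~\cite{RS96,GGR98} inspects a large object in a few places and decides whether the object has a given property or is far from having it. The tester may choose these places in any way it likes. Still, most known testers for highly symmetric properties follow one recipe: pick a small random sub-object, read all of it, and check whether it has the property. It is natural to ask how much is lost by always following this recipe.

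The objects in this paper are functions $f:\F_2^n\to\bits$. The distance between two functions is the fraction of points where they differ, and $f$ is \emph{$\eps$-far} from a property if its distance from every member is at least $\eps$. We consider \emph{linear-invariant} properties, which are those preserved under composition with linear maps. Kaufman and Sudan~\cite{KS08} singled out this symmetry as the feature shared by linearity~\cite{BLR93}, low degree~\cite{AKKLR05} and many other algebraic properties. Non-linear examples include triangle-freeness~\cite{Gre05} and other forms of pattern-freeness~\cite{BCSX11}. For all of them the natural sub-object is a subspace, and the resulting algorithm is called the \emph{canonical tester}.

Qualitatively, canonical testers are well understood. Bhattacharyya, Grigorescu and Shapira~\cite{BGS15} showed that they are essentially universal among oblivious testers with one-sided error, and conjectured that every linear-invariant property inherited by subspaces is testable. Bhattacharyya, Fischer, Hatami, Hatami and Lovett~\cite{BFHHL13} proved testability for locally characterized affine-invariant properties, and Tidor and Zhao~\cite{TZ22} proved the conjecture. Hatami and Lovett~\cite{HL13} showed that a random subspace also suffices to estimate the distance to a testable affine-invariant property. These results do not say whether reading a whole subspace is an \emph{efficient} way to test.

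\subsection{Motivation for canonical testers}

For dense graphs the question of efficiency has a clean answer. Extending an observation in~\cite{AFKS00}, Goldreich and Trevisan~\cite{GT03} showed that any tester with $q$ queries can be replaced by one that reads a random induced subgraph and makes $O(q^2)$ queries. So, up to a polynomial, the query complexity of a graph property is a combinatorial quantity concerning random subgraphs.

The same argument applies over $\F_2^n$, but $q$ points may span a subspace of size $2^q$. Bhattacharyya, Grigorescu, Raghavendra and Shapira~\cite{BGRS12} asked whether this loss can always be avoided.

\begin{quote}
\emph{If a linear-invariant property is testable with $q(\eps)$ queries, does it have a canonical tester with $\poly(q(\eps))$ queries?}
\end{quote}

The evidence has been positive. The standard tests for linearity and low degree fit in small subspaces. In~\cite{BGRS12} a polynomial bound was proved for odd-cycle-freeness, whose forbidden patterns have unbounded dimension. For triangle-freeness, Bhattacharyya and Xie~\cite{BX10} related general one-sided testers to the density of triangles, and the removal lemma of Fox and Lov\'asz~\cite{FL17} gives a canonical tester with $\poly(1/\eps)$ queries. To our knowledge, no single property was known for which the loss is super-polynomial as $\eps\to0$.

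\subsection{Our results}

We answer the question in the negative. Our testers are of the most restricted kind: they are non-adaptive and have one-sided error. Our lower bounds hold for every algorithm that reads a random subspace, with any decision rule and with two-sided error.

\paragraph{An exponential gap}
We construct a linear-invariant property $\cPs$ of Boolean functions that is defined by finitely many forbidden induced patterns. It is testable with $\poly(1/\eps)$ queries (Theorem~\ref{thm:upper}). For every small $\eps$, testing it on a random subspace requires dimension at least $\eps^{-1/11}/4$ (Theorem~\ref{thm:lower}). Thus the canonical tester makes $2^{q^{\Omega(1)}}$ queries where $q$ would do. This matches the general upper bound of $2^q$ up to the power of $q$ in the exponent.

\paragraph{Monotone properties}
Triangle-freeness and odd-cycle-freeness are monotone: they only forbid solutions of linear systems inside the support of the function. One might hope that a polynomial bound holds at least for such properties. It does not. Theorem~\ref{thm:monotone} gives a monotone linear-invariant property that is testable with $\poly(1/\eps)$ queries, but requires dimension $2^{\Omega(\sqrt{\log(1/\eps)})}$ along a sequence of values of $\eps$ tending to $0$.

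\paragraph{Limits of the separation}
The first property uses induced patterns, and the second uses infinitely many patterns. One of these two features is necessary. If a property is defined by finitely many non-induced patterns, then the canonical tester is within a polynomial of every non-adaptive one-sided tester (Proposition~\ref{prop:finite}).

\subsection{Techniques}

Chen, Sudan and Xie~\cite{CSX11} proposed to analyze an algebraic property by expressing it through intersections and unions of atomic pattern-free properties. Their main example writes linearity as the intersection of triangle-freeness and $(1,0,0)$-freeness. The latter says that the zero set is closed under addition. We use their approach, and the same two atoms, to \emph{build} a property.

The property $\cPs$ is defined as an intersection. The triangles of a function single out a subspace $H$. Then $(1,0,0)$-freeness, imposed on each coset of $H$, makes the zeros in that coset an affine subspace. Such sets are rigid: a hyperplane cannot be changed slightly and remain an affine subspace. A last rule forces the zeros in one coset to contain an intersection of sums of zeros from other cosets. With $\poly(1/\eps)$ cosets we wire these rules into a formula that intersects $\eps^{-\Omega(1)}$ hyperplanes. Every violation then passes through one point, which a small subspace misses, but no cheap repair exists.

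For testing, we view $\cPs$ as a union. Its parts are the triangle-free functions and, for each $M$, the members whose zero set consists of $M$ affine subspaces. A union of two testable properties is testable~\cite{GGR98,CSX11}, but this union is infinite. So the tester first looks for a certificate that bounds $M$. It then picks a subspace of dimension $\poly(M/\eps)$ and reads only a sparse sample of it.

Several ingredients are borrowed. The sampling step is the Occam argument of~\cite{GGR98}. The effect of random restrictions on Fourier coefficients was used in~\cite{BGRS12}, and testers that exploit a concise Fourier spectrum appear in~\cite{GOSSW11,WY13}. In the monotone example, the gadget that gives each cycle a private coordinate is adapted from the work of Fox and Zhao~\cite{FZ22} on approximate homomorphisms. We keep its levels apart with a sparse sequence of odd cycle lengths, as Alon and Shapira~\cite{AS08} did for graphs, and with an analogue of the graphs of large girth and chromatic number of Erd\H{o}s~\cite{Erd59}.

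\section{Preliminaries}

All vector spaces are finite-dimensional over $\F_2$, and logarithms are to base $2$. We assume $0<\eps\le1/2$. The \emph{index} of a subspace $U$ of $V$ is $|V|/|U|$. For $f:V\to\bits$, the \emph{support} is $\supp(f)=f^{-1}(1)$ and the \emph{zero set} is $f^{-1}(0)$.

A property $\cP$ is \emph{linear-invariant} if $f\in\cP$ implies $f\circ L\in\cP$ for every linear map $L$ into the domain of $f$. We do not require $L$ to be invertible, so our examples also satisfy the weaker definitions in the literature. The property is \emph{monotone} if it is preserved when values are changed from $1$ to $0$.

A \emph{cycle of length $j$} in a set $S$ is a tuple of $j$ points of $S$, not necessarily distinct, with sum $0$. A \emph{triangle} of $f$ is a cycle of length $3$ in $\supp(f)$. We call $f$ \emph{triangle-free} if it has no triangle, and \emph{odd-cycle-free} if $\supp(f)$ has no cycle of odd length.

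\begin{defn}[Testers]
A \emph{tester} for $\cP$ is given $\eps$, $n$ and oracle access to $f:\F_2^n\to\bits$. It accepts with probability at least $2/3$ if $f\in\cP$, and rejects with probability at least $2/3$ if $\dist(f,\cP)\ge\eps$. It has \emph{one-sided error} if it always accepts members of $\cP$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer.
\end{defn}

\begin{defn}[Subspace testers]
A \emph{subspace tester of dimension $d$} picks a uniformly random injective linear map $A:\F_2^d\to\F_2^n$, reads the $2^d$ values of $f\circ A$, and decides by an arbitrary randomized rule. (If $n<d$, it reads all of $f$.) It is \emph{canonical} if it accepts exactly when the function it has read is in $\cP$.
\end{defn}

For $g:\F_2^d\to\mathbb{R}$, let $\widehat g(\gamma)=\E_u[g(u)(-1)^{\gamma\cdot u}]$. We use Parseval's identity, the bound $|\E[gg']|\le\|\widehat g\|_\infty\|\widehat{g'}\|_1$, and the identity
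\begin{equation}\label{eq:fourth}
\sum_\gamma\widehat g(\gamma)^4=\E_{u,v,w}[g(u)g(v)g(w)g(u+v+w)].
\end{equation}

Let $\cC_M$ be the family of sets that are disjoint unions of at most $M$ affine subspaces. The indicator of an affine subspace has Fourier $\ell_1$ norm $1$. Every affine subspace of $\F_2^d$, and also the empty set, is the solution set of $d+1$ affine equations. This gives the following.

\begin{obs}\label{obs:class}
The family $\cC_M$ is closed under preimages by linear maps. Every $S\in\cC_M$ satisfies $\|\widehat{1_S}\|_1\le M$, and at most $2^{M(d+1)^2}$ subsets of $\F_2^d$ belong to $\cC_M$.
\end{obs}

\section{Basic theory of subspace restrictions}
\label{sec:theory}

This section collects four facts about what a random subspace does and does not reveal. Their proofs are in the Appendix.

\subsection{Simulation}

The first fact is the known exponential upper bound; see~\cite{GT03,BGS15}.

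\begin{prop}[Folklore]\label{prop:simulate}
If a linear-invariant property has a tester with $q$ queries, then it has a subspace tester of dimension $q$.
\end{prop}

\subsection{Densities}

A configuration of density $\delta$ already appears in dimension $O(\log(1/\delta))$, by a standard second moment argument.

\begin{prop}\label{prop:density}
Let $E\subseteq(\F_2^n)^m$ have density at least $\delta$, and let $2^d\ge80\cdot4^m/\delta^2$. Let $A:\F_2^d\to\F_2^n$ be a uniformly random linear map. With probability at least $0.95$, at least a $\delta/2$ fraction of the tuples $(u_1,\dots,u_m)$ satisfy $(Au_1,\dots,Au_m)\in E$.
\end{prop}

\subsection{Unions of affine subspaces}

Both of our testers compare the input with sets from $\cC_M$. To treat them together, fix a \emph{penalty} $\pi:\bits^2\to\bits$ and put
\[
\err(f,S)=\E_x\,\pi(f(x),1_S(x)).
\]
If $\pi(b,\sigma)=1$ exactly when $b=\sigma$, this is the distance from $f$ to the function with zero set $S$. If $\pi(b,\sigma)=1$ exactly when $(b,\sigma)=(1,0)$, it is the density of $\supp(f)\setminus S$. For a positive integer $M$, define
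\begin{equation}\label{eq:params}
d=\left\lceil(36M/\eps)^4\right\rceil+6,
\qquad
s=\left\lceil\tfrac{2}{\eps}\left(M(d+1)^2+3\right)\right\rceil .
\end{equation}

\begin{prop}\label{prop:sample}
Let $\cS$ be a family of sets closed under preimages by linear maps. Let $2^n\ge4/\eps$, and suppose that $f:\F_2^n\to\bits$ satisfies $\err(f,S)\ge\eps$ for every $S\subseteq\F_2^n$ in $\cS$. Choose a linear map $A:\F_2^d\to\F_2^n$ and points $u_1,\dots,u_s\in\F_2^d$ uniformly and independently. With probability at least $0.9$, for every $S\subseteq\F_2^d$ in $\cS\cap\cC_M$ there is an $i$ with $\pi(f(Au_i),1_S(u_i))=1$.
\end{prop}

The space $\F_2^d$ has exponentially many points, but only $s=\poly(M/\eps)$ of them are read.

\subsection{Hidden violations}

Both lower bounds come from functions that are far from a property although their restrictions to many large subspaces have it.

\begin{prop}\label{prop:hidden}
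Let $\cP$ be linear-invariant, let $F:\F_2^D\to\bits$, let $z^*\in\F_2^D$ be non-zero, and let $r<D$. Suppose that $\dist(F,\cP)\ge\eps+2^{-D}$, and that $F|_W\in\cP$ for every $r$-dimensional subspace $W$ with $z^*\notin W$. Then for every $n\ge D$, a subspace tester for $\cP$ with distance parameter $\eps$ has dimension at least $r-3$.
\end{prop}

\section{Main results}

We first define $\cPs$ and test it. We then prove the lower bound for subspace testers, and finally turn to monotone properties.

\subsection{Testing an intersection of four pattern-free properties}
\label{sec:upper}

For a triangle $\tau=(t_1,t_2,t_3)$ of $f:V\to\bits$, define
\[
H_\tau=\{w\in V: f(t_1+w)=f(t_2+w)=f(t_3+w)=1\}.
\]
Note that $0\in H_\tau$. Call $x\in V$ a \emph{hole} (with respect to $\tau$) if $f(x)=0$ and $f(x+w)=1$ for some $w\in H_\tau$.

\begin{defn}
For $i=1,\dots,4$, let $\cP_i$ be the set of functions $f$ that obey rule (R$i$) for every triangle $\tau$ of $f$.
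\begin{itemize}
\item[(R1)] $H_\tau$ is closed under addition.
\item[(R2)] If $x$ belongs to a triangle of $f$, then $x+t_i\in H_\tau$ for some $i$.
\item[(R3)] If $w,w'\in H_\tau$ and $f(x)=f(x+w)=f(x+w')=0$, then $f(x+w+w')=0$.
\item[(R4)] Suppose that $x_1,\dots,x_6$ are holes, that
\[
z=x_1+x_2+x_3=x_4+x_5+x_6,
\]
and that no two of $z,x_1,\dots,x_6$ have their sum in $H_\tau$. Then $f(z)=0$.
\end{itemize}
Set $\cPs=\cP_1\cap\cP_2\cap\cP_3\cap\cP_4$.
\end{defn}

Given (R1), rule (R3) says that $w\mapsto f(x+w)$ is $(1,0,0)$-free on $H_\tau$ whenever $f(x)=0$. Equivalently, this function is a disjunction of linear functions~\cite{BCSX11,CSX11}.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{itemize}
\item[(a)] $\cPs$ is linear-invariant, and $f\in\cPs$ if and only if $f\circ L\in\cPs$ for every linear $L:\F_2^{13}\to V$. Thus $\cPs$ is defined by finitely many forbidden induced patterns.
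\item[(b)] $\cPs$ contains every triangle-free function.
\item[(c)] Let $f\in\cPs$, and suppose that the points of a non-empty collection of its triangles span a subspace of index $I$. Then the zero set of $f$ is in $\cC_{4I}$.
\end{itemize}
\end{lemma}

\begin{proof}
A violation of (R4) is specified by $13$ vectors: $t_1,t_2,z,x_1,x_2,x_4,x_5$, and the six vectors witnessing that the $x_i$ are holes. Violations of the other rules need at most $5$ vectors. Membership of $w$ in $H_\tau$ is decided by the three values $f(t_i+w)$. So whether a list of vectors is a violation depends only on the values of $f$ at their linear combinations. In particular, a list is a violation for $f\circ L$ if and only if its image under $L$ is a violation for $f$. This proves (a).

Part (b) holds because the rules are vacuous when there is no triangle.

For (c), fix a triangle $\tau$. By (R1), $H_\tau$ is a subspace. By (R2), all triangles lie in $H_\tau+\spn(t_1,t_2)$, so $H_\tau$ has index at most $4I$. By (R3), the zeros of $f$ in any coset of $H_\tau$ form an affine subspace or the empty set.
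\end{proof}

We need the polynomial form of Green's removal lemma~\cite{Gre05}.

\begin{theorem}[Fox and Lov\'asz~\cite{FL17}]\label{thm:FL}
There is an absolute constant $C$ such that every $f:\F_2^n\to\bits$ that is $\eps$-far from triangle-free satisfies
$\Pr_{x,y}[f(x)=f(y)=f(x+y)=1]\ge\eps^{C}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
The property $\cPs$ has a non-adaptive tester with one-sided error and query complexity $\poly(1/\eps)$.
\end{theorem}

\begin{proof}
If $2^n<4/\eps$, the tester reads all of $f$. Otherwise let $\delta=\eps^C$ and $M=\lceil8/\delta\rceil$, and take $d$ and $s$ from~\eqref{eq:params}. The tester picks a uniformly random linear map $A:\F_2^d\to\F_2^n$ and works with $f_A=f\circ A$ in two steps.
\begin{enumerate}
\item Pick $\lceil80d/\delta\rceil$ random pairs $(u,v)$ of points of $\F_2^d$, and query $f_A$ at $u$, $v$ and $u+v$. Let $U$ be the span of the triangles found. If $U$ has index greater than $2/\delta$, accept.
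\item Otherwise query $f_A$ at $s$ random points. Accept if and only if the answers agree with some $g:\F_2^d\to\bits$ in $\cPs$ whose zero set is in $\cC_M$.
\end{enumerate}
There are $\poly(1/\eps)$ queries, and those of both steps can be chosen in advance. We show that {\bf(1)} members of $\cPs$ are always accepted, and that if $f$ is $\eps$-far from $\cPs$, then {\bf(2)} Step~1 accepts with probability at most $0.1$ and {\bf(3)} Step~2 accepts with probability at most $0.1$.

\paragraph{Proof of (1).}
If $f\in\cPs$, then $f_A\in\cPs$. Suppose Step~2 is reached. Then $U$ has index at most $2/\delta<2^d$, so a triangle was found. By Lemma~\ref{lem:structure}(c), the zero set of $f_A$ is in $\cC_M$. Hence $g=f_A$ makes the tester accept.

\paragraph{Proof of (2).}
By Lemma~\ref{lem:structure}(b), $f$ is $\eps$-far from triangle-free. Apply Theorem~\ref{thm:FL}, and then Proposition~\ref{prop:density} with $m=2$. With probability at least $0.95$, at least a $\delta/2$ fraction of the pairs $(u,v)$ give triangles of $f_A$. Fix such an $A$ and examine the sampled pairs in turn.

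While the current span has index greater than $2/\delta$, it contains at most a $\delta^2/4\le\delta/4$ fraction of all pairs. So the next pair enlarges it with probability at least $\delta/4$. The span can grow at most $d$ times, so the expected number of pairs needed to reach index at most $2/\delta$ is at most $4d/\delta$. By Markov's inequality, the sampled pairs fail to do so with probability at most $0.05$.

\paragraph{Proof of (3).}
Apply Proposition~\ref{prop:sample}, where $\cS$ is the family of zero sets of members of $\cPs$, and $\pi(b,\sigma)=1$ exactly when $b=\sigma$. With probability at least $0.9$, every candidate $g$ disagrees with $f_A$ at one of the $s$ points.
\end{proof}

\subsection{An exponential lower bound for subspace testers}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $\eps\le2^{-33}$ and all sufficiently large $n$, every subspace tester for $\cPs$ has dimension at least $\eps^{-1/11}/4$.
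\end{theorem}

Fix $\ell\ge2$, and put $N=2^\ell$ and $Y=\F_2^N$. We build a function that encodes a formula of depth about $\ell$.

\paragraph{The tree.}
Take a complete $6$-ary tree of depth $\ell$ with root $\rho$, and split the children of each internal node into two triples. Give each node $v$ an interval $I(v)\subseteq\{1,\dots,N\}$ as follows. The node $\rho$ gets all of $\{1,\dots,N\}$. The first triple of children of $v$ gets the first half of $I(v)$, and the second triple gets the second half. The leaves thus get singletons.

Now add a new root $o$ with two triples of children. The first consists of $\rho$ and two new leaves with intervals $\{1\}$ and $\{2\}$. The second consists of three new leaves with intervals $\{1\}$, $\{1\}$ and $\{2\}$. The resulting tree has at most $2\cdot6^\ell$ nodes. Define
\[
Y_o=\emptyset,\qquad Y_v=\{y\in Y:y_i=0\text{ for all }i\in I(v)\}\quad(v\ne o).
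\]
So $Y_v$ is a hyperplane when $v$ is a leaf, and $Y_\rho=\{0\}$. A \emph{block} is a set of four nodes consisting of an internal node and one of its two triples of children.

\begin{lemma}\label{lem:addresses}
Let $k=11\ell+5$. There are vectors $b_v\in\F_2^k$, one for each node, such that a non-empty set $X$ of at most four nodes satisfies $\sum_{v\in X}b_v=0$ if and only if $X$ is a block.
\end{lemma}

\begin{proof}
We claim that the symmetric difference of $p\ge1$ distinct blocks has at least $2p+2$ elements. This is clear for $p=1$. For $p>1$, consider a deepest one of the blocks. Its three children lie in none of the others, so it adds three elements to the symmetric difference of the others and cancels at most one. The claim follows by induction.

Choose $(b_v)$ uniformly among the solutions of the equations $\sum_{v\in B}b_v=0$, where $B$ ranges over the blocks. Let $X$ be a non-empty set of at most four nodes that is not a block. By the claim, $X$ is not a symmetric difference of blocks, so $\sum_{v\in X}b_v$ is uniform in $\F_2^k$. There are at most $(2\cdot6^\ell)^4<2^k$ such sets, so with positive probability none of these sums is zero.
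\end{proof}

\paragraph{The function.}
Let $V=(\F_2^2\times\F_2^k)\times Y$, and call $a$ the \emph{address} of the point $(a,y)$. We identify $Y$ with the subspace of points with address $0$. The three \emph{markers} $\mu_1,\mu_2,\mu_3$ are the non-zero addresses in $\F_2^2\times\{0\}$. The address of a node $v$ is $a_v=(0,b_v)$. Define
\[
F(a,y)=\begin{cases}
1,&\text{if $a$ is a marker;}\\
1,&\text{if $a=a_v$ and $y\notin Y_v$;}\\
0,&\text{otherwise,}
\end{cases}
\]
and let $z^*=(a_\rho,0)$. Call the markers and the addresses $a_v$ \emph{occupied}. By Lemma~\ref{lem:addresses} they are distinct and non-zero. In particular $z^*\ne0$.

\begin{obs}\label{obs:markers}
If three occupied addresses sum to zero, then they are the three markers. If $\mu_1+a$, $\mu_2+a$ and $\mu_3+a$ are all occupied, then $a=0$.
\end{obs}

\begin{proof}
Three non-zero addresses with sum zero are distinct. Their $\F_2^2$ components show that either all or none of them are markers, and Lemma~\ref{lem:addresses} excludes the second case. For the second statement, apply the first to $\mu_1+a$, $\mu_2+a$ and $\mu_3$. This gives $a\in\{0,\mu_3\}$. Since $\mu_3+a$ is occupied, $a\ne\mu_3$.
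\end{proof}

We first show that all violations in $F$ pass through one point.

\begin{lemma}\label{lem:local}
If $W$ is a subspace of $V$ with $z^*\notin W$, then $F|_W\in\cPs$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:markers}, every triangle $\tau$ of $F$ has one point at each marker address, and $H_\tau=Y$. So $F$ obeys (R1) and (R2). It obeys (R3) because its zeros in each coset of $Y$ form an affine subspace or the empty set.

Consider a violation $z,x_1,\dots,x_6$ of (R4). The holes of $F$ are the points $(a_u,y)$ with $u\ne o$ and $y\in Y_u$. The address of $z$ is occupied and has $\F_2^2$ component zero. Hence $z=(a_v,y)$ for some node $v$ and some $y\notin Y_v$. The seven addresses are distinct, so by Lemma~\ref{lem:addresses} the two expressions for $z$ come from two different blocks containing $v$.

Suppose one of these blocks consists of the parent $p$ of $v$ and the triple $v,v',v''$. There is a hole with address $a_p$, so $p\ne o$. Then $Y_{v'}=Y_{v''}=Y_v$ and $Y_p\subseteq Y_v$. This gives $y\in Y_p+Y_{v'}+Y_{v''}=Y_v$, a contradiction.

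So the two blocks are those formed by $v$ and its children. If $v\ne o$, then the first block shows that $y$ vanishes on the first half of $I(v)$, and the second shows that it vanishes on the second half. Again $y\in Y_v$, a contradiction. Therefore $v=o$, and one of the $x_i$ is a hole with address $a_\rho$. The only such hole is $z^*$.

A violation for $F|_W$ is a violation for $F$ whose points all lie in $W$. Since $z^*\notin W$, there is none.
\end{proof}

Nevertheless, $F$ cannot be repaired cheaply.

\begin{lemma}\label{lem:far}
$\dist(F,\cPs)\ge2^{-k-5}$.
\end{lemma}

\begin{proof}
Suppose that $g\in\cPs$ and $\dist(F,g)<2^{-k-5}$. There are $2^{k+2}$ cosets of $Y$, so $F$ and $g$ differ on less than $1/8$ of each coset. Below, triangles, holes and $H_\tau$ all refer to $g$. We show that {\bf(1)} $g$ has a triangle $\tau$ with $H_\tau=Y$, {\bf(2)} for every $v\ne o$ and $y\in Y_v$, the point $(a_v,y)$ is a hole, and {\bf(3)} $g(a_o,y)=0$ for all $y$. The last statement is a contradiction, since $F(a_o,y)=1$ for all $y$.

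\paragraph{Proof of (1).}
Pick $t_1$ and $t_2$ uniformly with addresses $\mu_1$ and $\mu_2$, and let $t_3=t_1+t_2$. Each $t_i$ is uniform in its coset, so $(t_1,t_2,t_3)$ is a triangle with probability more than $5/8$. Fix such a triangle $\tau$.

By a union bound, $H_\tau$ contains more than $5/8$ of $Y$. By (R1) it is a subspace, so it contains $Y$. Now let $w\in H_\tau$ have address $a$. Then $w+Y\subseteq H_\tau$, so $g$ equals $1$ on the three cosets with addresses $\mu_i+a$. These addresses must be occupied, and Observation~\ref{obs:markers} gives $a=0$.

\paragraph{Proof of (2).}
For every node $v$, the function $F$ equals $1$ on at least half of the coset with address $a_v$. So $g$ takes the value $1$ in this coset, and every zero of $g$ in it is a hole. It remains to show that $g(a_v,y)=0$ for $y\in Y_v$. We use induction, starting from the leaves.

If $v$ is a leaf, then $|Y_v|=|Y|/2$, so $g(a_v,\cdot)$ vanishes on more than $3/4$ of $Y_v$. By (R3) its zero set is an affine subspace, which must therefore contain $Y_v$.

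Now let $v\ne o$ be internal and let $y\in Y_v$. For either triple $u,u',u''$ of its children,
\[
(a_v,y)=(a_u,y)+(a_{u'},0)+(a_{u''},0).
\]
Since $Y_v\subseteq Y_u$, the points on the right are holes by induction. The seven points involved have distinct addresses, so (R4) gives $g(a_v,y)=0$.

\paragraph{Proof of (3).}
Any $y\in Y$ can be written as $y=0+y'+y''$ with $y'_1=0$ and $y''_2=0$. By (2), this expresses $(a_o,y)$ as a sum of three holes for each of the two triples of children of $o$. Rule (R4) gives $g(a_o,y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor\log(1/\eps)/11\rfloor-1$. Then $\ell\ge2$, $\eps\le2^{-k-6}$ and $N\ge\eps^{-1/11}/4$. The space $V$ has dimension $D=k+2+N\ge k+6$. So Lemma~\ref{lem:far} gives $\dist(F,\cPs)\ge\eps+2^{-D}$. By Lemma~\ref{lem:local}, Proposition~\ref{prop:hidden} applies with $r=D-1$. The dimension of a subspace tester is therefore at least $D-4\ge N$.
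\end{proof}

We remark that the span of $13$ random vectors contains $z^*$ with probability at most $2^{13-D}$. So the forbidden patterns have density $2^{-\Omega(\eps^{-1/11})}$ in a function that is $\eps$-far from $\cPs$. In contrast with graphs, a finite family of patterns can have a polynomial one-sided tester without having a polynomial removal lemma. The tester of Theorem~\ref{thm:upper} need not see a forbidden pattern. It deduces that one exists.

\subsection{A gap for a monotone property}
\label{sec:monotone}

A monotone linear-invariant property can always be described by forbidding solutions of homogeneous linear systems in the support. Indeed, for each function outside the property, one forbids the system of all linear relations among the points of its support. Our example contains odd-cycle-freeness, and we use the following result.

\begin{theorem}[\cite{BGRS12}]\label{thm:OCF}
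Odd-cycle-freeness has a canonical tester of dimension $O(\log(1/\eps))$.
\end{theorem}

\begin{theorem}\label{thm:monotone}
There is a monotone linear-invariant property $\cQ$ that has a non-adaptive tester with one-sided error and query complexity $\poly(1/\eps)$, and for which the following holds. For a sequence of values of $\eps$ tending to $0$, and all sufficiently large $n$, every subspace tester for $\cQ$ has dimension at least $2^{\frac12\sqrt{\log(1/\eps)}}$.
\end{theorem}

For an odd integer $j$, put $N=2^j$, $k=2j^2$ and $c=(j-1)/2$.

\begin{lemma}\label{lem:rows}
For every sufficiently large odd $j$, there is an $N\times j$ array of vectors $a_{i,p}\in\F_2^k$ with the following properties.
\begin{itemize}
\item[(a)] The entries in a non-empty set of at most $j$ positions sum to zero if and only if the set is a full row.
\item[(b)] Every subspace of codimension at most $c$ contains $a_{i,1}$ for more than $c$ values of $i$.
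\end{itemize}
\end{lemma}

\begin{proof}
Choose the rows independently, each uniformly among the $j$-tuples with sum zero. A non-empty set of at most $j$ positions that is not a row meets some row in a non-empty proper subset, so its sum is uniform. Thus (a) fails with probability at most $(jN)^j2^{-k}$, which tends to $0$.

The vectors $a_{i,1}$ are independent and uniform, and there are at most $2^{ck}$ subspaces of codimension at most $c$. Thus (b) fails with probability at most $2^{ck}N^c(1-2^{-c})^{N-c}\le2^{2j^3}\exp(-2^{j/2})$, which also tends to $0$.
\end{proof}

Let $Y=\F_2^N$. The \emph{piece} $(i,p)$ is the affine subspace $\{(a_{i,p},y):y_i=1\}$ of $\F_2^k\times Y$. Let $S_j$ be the union of the $jN$ pieces. By (a), the vectors $a_{i,p}$ are distinct and non-zero. A \emph{template of level $j$} is a set $L^{-1}(S_j)$, where $L$ is a linear map into $\F_2^k\times Y$ of rank less than $N$. The templates of each level are closed under preimages by linear maps.

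\begin{lemma}\label{lem:template}
A template of level $j$ belongs to $\cC_{jN}$, is disjoint from a subspace of codimension at most $2j^2$, and has no odd cycle of length at most $j$.
\end{lemma}

\begin{proof}
All three statements pass to preimages, so it is enough to check them for $S_j$. The pieces are disjoint, and none of them meets $\{0\}\times Y$. Consider an odd cycle of length at most $j$. The positions $(i,p)$ that it uses an odd number of times form a non-empty set whose entries sum to zero. By Lemma~\ref{lem:rows}(a), the cycle consists of one point from each piece of some row $i$. The $y_i$ coordinates of these $j$ points sum to $1$, a contradiction.
\end{proof}

Let $j_1$ be a sufficiently large odd integer, let $j_{m+1}=4j_m^2+1$, and let $J=\{j_1,j_2,\dots\}$. Define $\cQ$ to be the union of odd-cycle-freeness and, for all $j\in J$, the properties
\[
\{f:\supp(f)\text{ is contained in a template of level }j\}.
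\]
Each part is monotone and linear-invariant, and hence so is $\cQ$.

\begin{lemma}\label{lem:monofar}
For every $j\in J$, we have $\dist(1_{S_j},\cQ)\ge2^{-k-j}$.
\end{lemma}

\begin{proof}
The support of a member of $\cQ$ lies in a set $T$ that either has no odd cycle or is a template with level in $J$. We bound the density of $S_j\setminus T$ from below. Each piece has density $2^{-k-1}$.

\paragraph{Case 1.} $T$ has no odd cycle, or has level greater than $j$.

Then $T$ has no cycle of length $j+2$. Choose a uniformly random cycle consisting of one point from each piece of row $1$ and two points $x',x''$ from the piece $(2,1)$. The $\F_2^k$ components always sum to zero, and the coordinates of $Y$ can be treated separately. In coordinate $1$, the only condition on the free bits is that those of $x'$ and $x''$ differ. In coordinate $2$, the bits of the $j$ points from row $1$ must sum to zero. In every other coordinate, all $j+2$ bits must sum to zero.

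So such cycles exist, and each of the $j+2$ points is uniform in its piece. One of them always lies outside $T$. Hence $T$ misses at least a $1/(j+2)$ fraction of some piece.

\paragraph{Case 2.} $T$ has level less than $j$.

By Lemma~\ref{lem:template} and the choice of $J$, the set $T$ is disjoint from a subspace $K$ of codimension at most $c$. The projection of $K$ to $\F_2^k$ has codimension at most $c$, so it contains $a_{i,1}$ for more than $c$ values of $i$. The subspace $K_0=\{y:(0,y)\in K\}$ has codimension at most $c$ in $Y$, so at most $c$ of the coordinates $y_i$ vanish on it. Choose $i$ such that $a_{i,1}$ lies in the projection and $y_i$ does not vanish on $K_0$. Then $\{y:(a_{i,1},y)\in K\}$ is a coset of $K_0$, half of which has $y_i=1$. Hence $T$ misses at least a $2^{-c}$ fraction of the piece $(i,1)$.

\paragraph{Case 3.} $T=L^{-1}(S_j)$ has level $j$.

Since $L$ has rank less than $N$, its kernel contains a point $(0,w)$ with $w\ne0$. Choose $i$ with $w_i=1$. Take a uniformly random cycle with one point in each of the cosets $\{a_{i,p}\}\times Y$, for $p=1,\dots,j$. Each point is uniform in its coset, and $T$ has no cycle of length $j$. So $T$ misses at least a $1/j$ fraction of one of these cosets. Translation by $(0,w)$ preserves $T$ and exchanges the piece in that coset with its complement. Hence $T$ misses at least a $1/j$ fraction of the piece.

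\medskip
In all three cases $S_j\setminus T$ has density at least $2^{-k-j}$, since $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
We first describe the tester. Let $b=O(\log(1/\eps))$ be the dimension in Theorem~\ref{thm:OCF}. If $2^n\le\max\{4/\eps,2^b\}$, read all of $f$. Otherwise run the tester for odd-cycle-freeness three times, and accept if it finds no odd cycle. If it finds one, let $M=b2^b$ and choose $A$ and $u_1,\dots,u_s$ as in Proposition~\ref{prop:sample}. Accept if and only if some template in $\F_2^d$, of level $j\in J$ with $j\le b$, contains every $u_i$ with $f(Au_i)=1$. There are $\poly(1/\eps)$ queries, and all can be chosen in advance.

Suppose that $f\in\cQ$ and an odd cycle is found. After repeated points are cancelled in pairs, the cycle splits into minimal dependent sets, and one of these has odd size. It lies in a space of dimension $b$, so it is an odd cycle of length at most $b+1$. By Lemma~\ref{lem:template}, $\supp(f)$ lies in a template $T$ of level at most $b$. The template $A^{-1}(T)$ makes the tester accept.

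Suppose that $f$ is $\eps$-far from $\cQ$. Then it is $\eps$-far from odd-cycle-free, so an odd cycle is found with probability at least $26/27$. Also, $\supp(f)\setminus T$ has density at least $\eps$ for every template $T$ with level in $J$. Apply Proposition~\ref{prop:sample} to the templates of levels $j\in J$ with $j\le b$, which all lie in $\cC_M$, using the penalty that equals $1$ only at $(1,0)$. The tester accepts with probability at most $1/27+0.1<1/3$.

For the lower bound, take $j\in J$, $F=1_{S_j}$, $D=k+N$ and $\eps=2^{-k-j-1}$. Lemma~\ref{lem:monofar} gives $\dist(F,\cQ)\ge\eps+2^{-D}$. If $W$ is any subspace of dimension $N-1$, then $S_j\cap W$ is a template in $W$, so $F|_W\in\cQ$. By Proposition~\ref{prop:hidden}, with any non-zero $z^*$, a subspace tester has dimension at least $2^j-4$. Since $\log(1/\eps)=2j^2+j+1$ and $j$ is large, this is at least $2^{\frac12\sqrt{\log(1/\eps)}}$.
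\end{proof}

\subsection{Finitely many linear systems}

We close by showing that no example can have the features of both constructions. The proof extends an argument of~\cite{BX10} for triangles.

\begin{prop}\label{prop:finite}
Let $\cP$ be the property that $\supp(f)$ contains no solution to any member of a fixed finite family of homogeneous linear systems. If $\cP$ has a non-adaptive tester with one-sided error and $q\ge2$ queries, then it has a canonical tester of dimension $O(\log q)$. The implied constant depends only on the family.
\end{prop}

\begin{proof}
Let each system have at most $m$ variables, and let $f$ be $\eps$-far from $\cP$. Run the tester on $f\circ R$, where $R$ is a uniformly random invertible linear map. We can fix its coins so that it accepts every member of $\cP$ and rejects for at least $2/3$ of the maps $R$. Let $Q$ be the resulting set of queries.

If the tester rejects, then the function that equals $f\circ R$ on $Q$ and $0$ elsewhere is not in $\cP$. So there is a set $X\subseteq Q$ of at most $m$ points that contains a solution and satisfies $RX\subseteq\supp(f)$. There are at most $(q+1)^m$ choices of $X$, so one of them works with probability at least $\frac23(q+1)^{-m}$ over $R$.

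Let $m'\le m$ be the dimension of the span of this $X$. If $m'=0$, then every subspace contains a solution inside $\supp(f)$. Otherwise, $R$ maps a basis of the span to a uniformly random independent $m'$-tuple, and more than a quarter of all $m'$-tuples are independent. Hence the tuples whose span contains a solution inside $\supp(f)$ have density at least $\frac16(q+1)^{-m}$. By Proposition~\ref{prop:density}, for some $d=O(m\log q)$, the image of a random linear map from $\F_2^d$ contains such a solution with probability at least $0.95$. If $n\ge d$, extending this image at random gives a uniformly random $d$-dimensional subspace. So the canonical tester rejects with at least this probability.
\end{proof}

\section{Concluding remarks}

We have shown that the Goldreich--Trevisan theorem has no polynomial analogue for linear-invariant properties, even for those with finitely many forbidden induced patterns. Consequently, a super-polynomial lower bound for an induced arithmetic removal lemma does not by itself rule out a polynomial tester.

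Some quantitative questions remain. If a property is testable with $q$ queries, then in the worst case the dimension needed by a subspace tester lies between $q^{\Omega(1)}$ and $q$. We made no attempt to optimize the power, and its true value is open. For monotone properties our gap is super-polynomial but not exponential, and it is proved only along a sequence of values of $\eps$. Finally, both constructions use odd cycles, and hence the special role of the origin. It would be interesting to decide whether an exponential gap also occurs for locally characterized affine-invariant properties.

\appendix

\section{Proof of Proposition~\ref{prop:simulate}}

We may assume $n\ge q$. Given $f\circ A$, where $A:\F_2^q\to\F_2^n$ is a random injective linear map, simulate the tester as follows. Keep the list $x_1,x_2,\dots$ of those queries that were outside the span of the earlier ones. Answer a query $\sum_i\lambda_ix_i$ with $f(A\sum_i\lambda_ie_i)$, where $e_i$ is the $i$th standard basis vector.

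Given $Ae_1,\dots,Ae_{i-1}$, the vector $Ae_i$ is uniform outside their span. So the simulation is distributed as a run of the tester on $f\circ R$, for a uniformly random invertible $R$. Every such $f\circ R$ has the same distance from the property as $f$.
\qed

\section{Proof of Proposition~\ref{prop:density}}

Let $\alpha\ge\delta$ be the density of $E$, and let $X$ be the fraction of tuples in question. Then
\[
\E_A(X-\alpha)^2=\E_{\mathbf u,\mathbf u'}\E_A\big[(1_E(A\mathbf u)-\alpha)(1_E(A\mathbf u')-\alpha)\big],
\]
where $\mathbf u$ and $\mathbf u'$ are random $m$-tuples. If their $2m$ entries are linearly independent, then the images are independent and uniform, and the inner expectation is $0$. The entries are dependent with probability at most $4^m2^{-d}$. Hence $\Pr[X<\delta/2]\le4\cdot4^m2^{-d}/\delta^2\le0.05$.
\qed

\section{Proof of Proposition~\ref{prop:sample}}

Let $\theta=(\eps/(36M))^2$, so that $d\ge\theta^{-2}+6$. By Parseval's identity, at most $\theta^{-2}$ Fourier coefficients of $f$ have absolute value at least $\theta$. Let $K$ be the subspace orthogonal to the corresponding vectors $\gamma$. Let $f_1$ be obtained by averaging $f$ over the cosets of $K$, and put $f_2=f-f_1$. Then $|f_2|\le1$ and $\|\widehat{f_2}\|_\infty\le\theta$, so $\sum_\gamma\widehat{f_2}(\gamma)^4\le\theta^2$.

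Write $\phi=f_2\circ A$. Call $A$ \emph{good} if its image meets every coset of $K$ and $\|\widehat\phi\|_\infty\le3\sqrt\theta$. We show that {\bf(1)} $A$ is good with probability at least $0.95$, and {\bf(2)} if $A$ is good, then $\err(f\circ A,S)\ge\eps/2$ for every $S\subseteq\F_2^d$ in $\cS\cap\cC_M$.

These two statements suffice. Indeed, for a good $A$, Observation~\ref{obs:class} bounds the probability that some $S$ incurs no penalty at $u_1,\dots,u_s$ by
\[
2^{M(d+1)^2}e^{-\eps s/2}\le e^{-3}<0.05.
\]

\paragraph{Proof of (1).}
The subspace $K$ has codimension at most $d-6$. So the map to $\F_2^n/K$ induced by $A$ fails to be surjective with probability at most $1/64$.

If $u,v,w$ are linearly independent, then $Au,Av,Aw$ are independent and uniform. Applying~\eqref{eq:fourth} to $\phi$ and to $f_2$, we obtain
\[
\E_A\sum_\xi\widehat\phi(\xi)^4\le\sum_\gamma\widehat{f_2}(\gamma)^4+7\cdot2^{-d}\le2\theta^2.
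\]
By Markov's inequality, $\|\widehat\phi\|_\infty^4>81\theta^2$ with probability at most $2/81$. Finally, $1/64+2/81<0.05$.

\paragraph{Proof of (2).}
Fix a good $A$ and a set $S$. For $b\in\bits$, write $\pi(b,1_S(u))=c_0(u)+b\,c_1(u)$. Here $c_1=\alpha+\beta1_S$ with $|\alpha|\le1$ and $|\beta|\le2$, so $\|\widehat{c_1}\|_1\le3M$. Put
\[
\Lambda=\E_u[c_0(u)+f_1(Au)c_1(u)].
\]
Then
\begin{equation}\label{eq:close}
|\err(f\circ A,S)-\Lambda|=|\E[\phi\,c_1]|\le9M\sqrt\theta=\eps/4.
\end{equation}

Choose a pair $(x,u)$ uniformly subject to $Au\in x+K$. Since $A$ is good, each of $x$ and $u$ is uniformly distributed. Given $u$, the point $x$ is uniform in $Au+K$. Hence $\Lambda=\E_{x,u}\,\pi(f(x),1_S(u))$.

Now choose a linear map $B:\F_2^n\to\F_2^d$ uniformly among those with $ABx\in x+K$ for all $x$. Such a map exists because $A$ is good, and all others are obtained from it by adding a linear map into $A^{-1}(K)$. So for each $x\ne0$, the point $Bx$ is uniform in $\{u:Au\in x+K\}$. Allowing for the point $x=0$, we get
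\[
\E_B\,\err(f,B^{-1}(S))\le\Lambda+2^{-n}.
\]
Every $B^{-1}(S)$ is in $\cS$, so the left side is at least $\eps$. Thus $\Lambda\ge3\eps/4$, and~\eqref{eq:close} gives $\err(f\circ A,S)\ge\eps/2$.
\qed

\section{Proof of Proposition~\ref{prop:hidden}}

Fix $n\ge D$, and suppose there is a subspace tester of dimension $d\le r-4$. We describe a far input and a random member of $\cP$ that it cannot tell apart.

For the far input, fix a surjective linear map $L:\F_2^n\to\F_2^D$ and let $f_{\mathrm{no}}=F\circ L$. Let $g:\F_2^n\to\bits$ be in $\cP$, and choose $\sigma$ uniformly among the linear right inverses of $L$. For $v\ne0$, the point $\sigma v$ is uniform in $L^{-1}(v)$. Since $g\circ\sigma\in\cP$,
\[
\eps+2^{-D}\le\E_\sigma\dist(F,g\circ\sigma)\le\dist(f_{\mathrm{no}},g)+2^{-D}.
\]
So $f_{\mathrm{no}}$ is $\eps$-far from $\cP$.

For the member of $\cP$, choose $W$ uniformly among the $r$-dimensional subspaces that avoid $z^*$. Take a surjective linear map $L_W:\F_2^n\to W$ and let $f_{\mathrm{yes}}=F\circ L_W$. This function is in $\cP$ by linear invariance.

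In either case, what the tester reads is the same function of the tuple $(v_1,\dots,v_d)$, where $v_i=LAe_i$ or $v_i=L_WAe_i$ respectively. Replace the injective map $A$ by a uniformly random linear map. This changes each of the two distributions by at most $2^{d-n}\le1/32$ in total variation. The $v_i$ are now independent and uniform in $\F_2^D$ in the first case, and in $W$ in the second.

Call the tuple \emph{generic} if $v_1,\dots,v_d,z^*$ are linearly independent. It fails to be generic with probability at most $2^{d+1-D}\le1/16$ in the first case, and at most $2^{d-r}\le1/16$ in the second. Both distributions are invariant under the invertible linear maps that fix $z^*$, and these act transitively on generic tuples. So the two distributions coincide when conditioned on being generic.

The acceptance probabilities on $f_{\mathrm{yes}}$ and $f_{\mathrm{no}}$ therefore differ by at most $2/32+2/16<1/3$, a contradiction.
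\qed

\end{document}
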